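\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rmk}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\RTM}{RTM}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mm}{\mathsf{M}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}

\begin{document}

\title[Time-symmetry of Turing machines]{Time-symmetry is undecidable for reversible Turing machines}
\author{Claude}
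\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a reversible Turing machine is conjugate to its inverse, whether the conjugacy is to be another Turing machine, a homeomorphism, a Borel bijection or a nonsingular transformation. The proof realizes towers over an odometer inside Turing machines. It also applies to the Brin--Thompson groups $nV$ for $n\ge2$, and it shows that the Borel problem is $\Pi^1_1$-hard.
\end{abstract}

\maketitle

\section{Introduction}

An invertible dynamical system is time-symmetric if it is conjugate to its inverse. In ergodic theory, Anzai \cite{Anz} found an ergodic transformation without this property. Foreman, Rudolph and Weiss \cite{FRW} showed that the property is not Borel, and Foreman \cite{For} showed that it is undecidable for diffeomorphisms specified by computer programs. For systems given by a finite local rule, the notion was studied by Gajardo, Kari and Moreira \cite{GKM}, and it has recently been proved undecidable for one-dimensional cellular automata \cite{TS}. Section~6 of \cite{TS} asks whether it is decidable for Turing machines, observing that the conjugacy could be taken in the group of Turing machines of \cite{BKS} or in any group containing it. In this article we give a negative answer for every such group that acts on the configuration space by Borel or by nonsingular transformations.

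The closest earlier results for Turing machines are the undecidability of periodicity, due to Kari and Ollinger \cite{KO} and transferred to the group $2V$ by Belk and Bleak \cite{BB}, and the undecidability of the conjugacy problem, due to Salo \cite{Sa}. These do not settle the question, because a machine of infinite order may or may not be time-symmetric. Our proof does not use them.

After fixing conventions, we study a family of towers over an odometer, indexed by binary sequences $c$. The tower is time-symmetric if $c$ is eventually zero. Otherwise it is not isomorphic to the inverse of any member of the family. We detect this with triple correlations, following an idea of Ryzhikov \cite{Ry}.

We then build these towers inside a Turing machine. When an odometer carries past $j$ digits, those digits all have a known value, so their cells can serve as clean workspace for a computation. The computation decides whether the carry continues, and it determines the $j$th term of $c$. We make it reversible by walking around its tree of configurations, as in \cite{Si,LMT}. Barrington's theorem \cite{Bar} allows $c$ to depend on a second track of the tape without affecting the length of the walk.

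A Turing machine also has many orbits that represent no computation, and we have no control over them. We make them symmetric by adjoining a mirror image of the machine, and we distinguish them from the towers by a congruence on return times. This leads to an exact criterion for time-symmetry of the resulting machine (Theorem~\ref{thm:criterion}).

The last section contains the undecidability results. We construct from each program a machine that is conjugate to its inverse by an involutive Turing machine if the program halts, and by no Borel or nonsingular transformation if it does not (Theorem~\ref{thm:main}). We also show that the measurable problem is $\Sigma^0_2$-hard and the Borel problem is $\Pi^1_1$-hard, and we treat the groups $nV$.

\section{The group of Turing machines}

Throughout, $\NN=\{0,1,2,\dots\}$. We use the model in which the tape moves, and we place the head between two cells.

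\begin{dfn}
Let $Q$ be a nonempty finite set and let $A$ be a finite alphabet with at least two letters. The \emph{configuration space} is
\[
X(Q,A):=Q\times A^\NN\times A^\NN .
\]
In a configuration $(q,u,v)$, the sequences $u$ and $v$ are the tape read leftwards and rightwards from the head. A map from a clopen subset of $X(Q,A)$ into $X(Q',A)$ is \emph{local} if its domain is a finite disjoint union of cylinders, on each of which it has the form
\begin{equation}\label{eqn:rule}
(q,\alpha u,\beta v)\mapsto(q',\alpha'u,\beta'v),\qquad |\alpha|+|\beta|=|\alpha'|+|\beta'|,
\end{equation}
for fixed states $q,q'$ and finite words $\alpha,\beta,\alpha',\beta'$. A \emph{reversible Turing machine} is a local bijection of $X(Q,A)$. These form a group $\RTM(Q,A)$.
\end{dfn}

This is the group studied in \cite{BKS}; see also \cite{Mo}. Its elements are given to algorithms as finite tables of rules \eqref{eqn:rule}, and they preserve the uniform probability measure $m$ on $X(Q,A)$.

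\begin{rmk}
The space $A^\NN\times A^\NN$ is the infinite-path space of a $2$-graph with one vertex, and prefix replacements are the basic bisections of its path groupoid \cite{KP}. When $Q$ is a singleton, $\RTM(Q,A)$ is the topological full group of the subgroupoid on which the two coordinates of the degree sum to zero. When also $|A|=2$, the full group of the whole groupoid is Brin's group $2V$ \cite{Br}.
\end{rmk}

We call a machine \emph{classical} if each state has a side, left or right, such that in that state the machine reads only the adjacent cell on that side. Thus the state and the letter read determine the new state, the letter written in that cell, and whether the head crosses that cell, and nothing else changes. Placing the head on the cell to be read turns such a machine into an ordinary Turing machine with moves in $\{-1,0,1\}$.

\begin{dfn}
A bijection $\phi$ \emph{reverses} $T$ if $\phi T=T^{-1}\phi$. A machine $T\in\RTM(Q,A)$ is
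\begin{enumerate}
\item \emph{strongly time-symmetric} if it is reversed by some $\phi\in\RTM(Q,A)$ with $\phi^2=\id$;
\item \emph{Borel time-symmetric} if it is reversed by a Borel bijection of $X(Q,A)$;
\item \emph{measurably time-symmetric} if $\phi T=T^{-1}\phi$ almost everywhere for some nonsingular automorphism $\phi$ of $(X(Q,A),m)$.
\end{enumerate}
\end{dfn}

The following fact is standard.

\begin{lemma}\label{lem:periodic}
Let $T\in\RTM(Q,A)$, and let $W$ be a clopen invariant set on which $T^n=\id$ for some $n\ge1$. Then $T|_W$ is reversed by a local involution of $W$.
\end{lemma}

\begin{proof}
The displacement $|\alpha'|-|\alpha|$ in \eqref{eqn:rule} depends only on the germ of the map, and it is additive under composition. Suppose $z\in W$ and $T^kz=z$. Since $T^{kn}$ is the identity near $z$, the displacement of $T^k$ at $z$ is zero. A rule of displacement zero that fixes a point is the identity, so $T^k$ is the identity near $z$. Hence the set of points of $W$ of least period $k$ is clopen. The action of $\ZZ/k\ZZ$ on this set is free, so it has a clopen fundamental domain $F$. Put $\phi(T^iz):=T^{-i}z$ for $z\in F$.
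\end{proof}

\begin{notation}
Let $S$ be a bijection of a set $X$ and let $g:X\to\{1,2,\dots\}$. The \emph{tower} $S_g$ is the bijection of $X_g:=\{(z,i) \mid z\in X,\ 0\le i<g(z)\}$ given by
\[
S_g(z,i):=\begin{cases}(z,i+1)&\text{if } i+1<g(z),\\ (Sz,0)&\text{otherwise.}\end{cases}
\]
We call $g$ the \emph{roof} and $i$ the \emph{level}.
\end{notation}

\section{Towers over the odometer}\label{sec:towers}

Fix an integer $b\ge10$, and put $p:=b+1$ and $D:=\{0,\dots,b-1\}$. Let $\tau:D^\NN\to D^\NN$ be addition of $1$ with carry to the right. Its only invariant probability measure is the uniform measure $\nu$. For $x\ne(b-1)^\infty$, let $j(x)$ be the least $j$ with $x_j\neq b-1$. Let $\Omega$ be the invariant set of sequences that are neither eventually $0$ nor eventually $b-1$.

For $0\le d\le b-2$, define
\[
s_0(d):=1\qquad\text{and}\qquad s_1(d):=\begin{cases}d\bmod 3&\text{if } d\le8,\\ 1&\text{if } d\ge9.\end{cases}
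\]
We use three properties of these functions. They have the same sum. We have $(s_1(d),s_1(d+1))=(0,1)$ for $d=0,3,6$. Neither function takes the values $1,0$ at consecutive arguments $d,d+1$.

\begin{dfn}
Fix positive integers $k_j$ with $\sum_j k_jb^{-j}<\infty$. For $c\in\{0,1\}^\NN$, define
\begin{equation}\label{eqn:roof}
f_c(x):=1+pk_j+ps_{c_j}(x_j),\qquad\text{where } j=j(x).
\end{equation}
Let $U_c$ be the tower over $\tau|_\Omega$ with roof $f_c$, and let $\Omega_c$ be its space. Since $f_c$ is integrable, $\nu$ lifts to a $U_c$-invariant probability measure $\mu_c$.
\end{dfn}

\begin{lemma}\label{lem:sums}
There are positive integers $N_j$, independent of $c$ and not divisible by $p$, with the following property. If $x\in\Omega$ and $x_j\ne b-1$, then $\tau^{b^j}x$ is obtained from $x$ by increasing $x_j$ by one, and
\[
\sum_{0\le i<b^j}f_c(\tau^ix)=N_j+ps_{c_j}(x_j).
\]
\end{lemma}

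\begin{proof}
As $i$ runs from $0$ to $b^j-1$, the first $j$ digits of $\tau^ix$ run once through $D^j$. Digit $j$ changes only at the step that leaves the word $(b-1)^j$, and that word contributes $1+pk_j+ps_{c_j}(x_j)$ to the sum. For $n<j$ and $d\le b-2$, exactly $b^{j-n-1}$ words begin with $(b-1)^nd$, and each contributes $1+pk_n+ps_{c_n}(d)$. The total of these contributions is independent of $c$, because $s_0$ and $s_1$ have the same sum. Finally, every term is congruent to $1$ modulo $p$, so $N_j\equiv b^j\equiv\pm1\pmod p$.
\end{proof}

\begin{dfn}
Let $J\subset\NN$ be infinite. An automorphism $U$ preserving a finite measure $\lambda$ is \emph{$J$-recurrent} if every measurable set $E$ satisfies
\begin{equation}\label{eqn:recurrent}
\liminf_{j\in J}\lambda\big(E\cap U^{-N_j}E\cap U^{-2N_j-p}E\big)\ge\frac3b\,\lambda(E).
\end{equation}
\end{dfn}

This property passes to factors and to restrictions to invariant sets.

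\begin{prop}\label{prop:recurrent}
If $J=\{j \mid c_j=1\}$ is infinite, then $(U_c,\mu_c)$ is $J$-recurrent.
\end{prop}

\begin{proof}
Suppose first that $E$ is a finite union of sets $C\times\{i\}$, where $C$ is a cylinder on which $j(x)$ and $x_{j(x)}$ are constant. Let $j\in J$ exceed all the coordinates that define these cylinders. If $(x,i)\in E$ and $x_j\in\{0,3,6\}$, then Lemma~\ref{lem:sums} gives
\[
U_c^{N_j}(x,i)=(\tau^{b^j}x,i)\in E\quad\text{and}\quad U_c^{2N_j+p}(x,i)=(\tau^{2b^j}x,i)\in E.
\]
These points $(x,i)$ make up a proportion $3/b$ of $E$, so \eqref{eqn:recurrent} holds. Such sets $E$ are dense in the measure algebra. Changing $E$ by a set of measure $\varepsilon$ changes the measure of the triple intersection by at most $3\varepsilon$, for every $j$. Hence \eqref{eqn:recurrent} holds for all $E$.
\end{proof}

\begin{prop}\label{prop:families}
Let $t\mapsto c(t)\in\{0,1\}^\NN$ be a Borel map on a standard Borel space. Define $U(t,\xi):=(t,U_{c(t)}\xi)$ on $Y:=\{(t,\xi) \mid \xi\in\Omega_{c(t)}\}$.
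\begin{enumerate}
\item If $\lambda$ is a nonzero finite $U$-invariant measure and $J\subset\NN$ is infinite, then $(U^{-1},\lambda)$ is not $J$-recurrent.
\item If every $c(t)$ is eventually zero, then $U$ is reversed by a Borel involution that preserves each fibre $\Omega_{c(t)}$ and its measure. The same holds for the towers with roofs $f_{c(t)}-1$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), note that the restriction of $\lambda$ to level $0$ is nonzero and invariant under the first-return map $\id\times\tau$. Its marginal on $\Omega$ is therefore a positive multiple of $\nu$. Let $E$ be the set of points $(t,x,0)$ with $x_0=0$. Then $\lambda(E)>0$, and distinct visits of an orbit to $E$ are at least $bp$ steps apart. By invariance,
\begin{equation}\label{eqn:reversed}
\lambda\big(E\cap U^{N_j}E\cap U^{2N_j+p}E\big)=\lambda\big(E\cap U^{-N_j-p}E\cap U^{-2N_j-p}E\big).
\end{equation}
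Let $j\ge1$, and suppose that $(t,x,0)$ lies in the set on the right and that $d:=x_j\le b-3$. Write $s:=s_{c(t)_j}$. By Lemma~\ref{lem:sums}, this point also visits $E$ at the times
\[
N_j+ps(d)\qquad\text{and}\qquad 2N_j+ps(d)+ps(d+1).
\]
These are within $3p$ of $N_j+p$ and $2N_j+p$, respectively, so they are equal to them. Thus $s(d)=1$ and $s(d+1)=0$, which is impossible. It follows that $x_j\in\{b-2,b-1\}$ throughout the set on the right of \eqref{eqn:reversed}. Its measure is therefore at most $\frac2b\lambda(E)$, and \eqref{eqn:recurrent} fails for $U^{-1}$.

For (2), fix $t$, write $c=c(t)$, and let $n$ be least such that $c_j=0$ for all $j\ge n$. Consider the points at level $0$ whose base sequence has the form $0^nx$. In the coordinate $x$, the first-return map to this set is $\tau$. The return time $F(x)$ is a constant plus $f_c((b-1)^nx)$, so it depends only on $j(x)$. Thus $U_c$ is identified with the tower $\tau_F$ over $\Omega$.

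Let $\sigma x$ be obtained from $\tau x$ by replacing every digit $d$ with $b-1-d$. Then $\sigma$ is an involution of $\Omega$ that preserves $\nu$ and satisfies $\sigma\tau=\tau^{-1}\sigma$ and $j(\sigma x)=j(x)$. Hence
\[
(x,i)\mapsto(\sigma x,F(x)-1-i)
\]
is a measure-preserving involution that reverses $\tau_F$. The construction is Borel in $t$, and it applies equally to the roofs $f_c-1$.
\end{proof}

\section{Zone machines}

Our computations will be performed by machines that work between two end markers and explicitly request each new cell. They need not be reversible. We write a configuration as a word in which the state marks the position of the head.

\begin{dfn}
A \emph{zone machine} $\Mm$ has a finite set $P$ of states, a finite work alphabet $\Gamma$, and three further symbols $\lend$, $\rend$ and $\square$. Two states $o$ and $r$ are \emph{requesting}, and the others are \emph{working}. There are finitely many rules, of the following forms, in which $q,q',q_0$ are working states and $a,a'\in\Gamma$:
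\begin{enumerate}
\item $w\to w'$, where $w\in\{qa,aq\}$ and $w'\in\{q'a',a'q'\}$;
\item $\lend q\to\lend q'$ or $q\rend\to q'\rend$;
\item $q\rend\to ar$;
\item exactly two further rules, $o\square\to\lend r$ and $r\square\to q_0\rend$.
\end{enumerate}
We require determinism: the rules leaving a given state all read on the same side of it, and they read different symbols. In addition, we fix a finite alphabet $B\supset\{0,1\}$, and each rule carries a \emph{label} $B\to\Sym(5)$.
\end{dfn}

The \emph{admissible words} are $o$, the words $\lend wr$, and the words $\lend wqw'\rend$, where $w,w'\in\Gamma^*$ and $q$ is working. Those of the first two kinds are \emph{requests}. The length $|\omega|$ of an admissible word is the number of its symbols, not counting the state. We imagine these symbols in cells $0,\dots,|\omega|-1$, followed by $\square\square\cdots$.

Inspection of the rules gives the following facts. Each admissible word has at most one successor. Applying a rule forwards or backwards preserves admissibility. The forward rule at a request $\omega$ reads cell $|\omega|$ and increases the length by one, while all other forward rules preserve length. In every other case, a rule that starts or ends in the state of $\omega$ reads one of the cells $0,\dots,|\omega|-1$.

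\begin{notation}
The \emph{run} of $\Mm$ is the forward orbit of $o$. We write $\omega_0=o,\omega_1,\omega_2,\dots$ for the requests on the run, so that $|\omega_j|=j$.

Given $y\in B^\NN$, we accompany the run with a \emph{register}, which takes values in $K:=\{1,\dots,5\}$ and starts at $1$. When a rule is applied at cell $n$, its label is evaluated at $y_n$, and the resulting permutation is applied to the register. The run itself depends neither on $y$ nor on the register. Put $c_j(y):=0$ if the register is $1$ at $\omega_j$, and $c_j(y):=1$ otherwise. If there are infinitely many requests, define
\[
\Bb(\Mm):=\{y\in B^\NN \mid c_j(y)=1\text{ for infinitely many } j\}.
\]
\end{notation}

We evaluate a Boolean formula in variables $t_1,t_2,\dots$ at $y\in B^\NN$ by taking $t_n$ to be true when $y_n=1$.

\begin{lemma}\label{lem:programming}
Suppose we are given $B$ and an algorithm that lists Boolean formulas $\chi_1,\chi_2,\dots$, and that either halts or lists infinitely many. Then we can construct a zone machine $\Mm$ that makes finitely many requests if the algorithm halts. Otherwise $\Mm$ makes infinitely many requests, and
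\[
\Bb(\Mm)=\{y \mid \chi_i(y)\text{ is true for infinitely many } i\}.
\]
\end{lemma}

\begin{proof}
Between requests, a zone machine is an arbitrary deterministic linear bounded automaton. It can record its position and state on the tape before a request and resume afterwards. It can therefore carry out any algorithm, requesting cells as needed. Labels will be trivial unless stated otherwise.

Barrington's construction \cite{Bar} computes from a formula $\chi$ a finite list of instructions $(n,\pi,\pi')$, with $\pi,\pi'\in\Sym(5)$, having the following property. Executing an instruction means applying $\pi$ if $t_n$ is true and $\pi'$ if it is false. Executing the whole list yields the cycle $(1\,2\,3\,4\,5)$ if $\chi$ is true and the identity if $\chi$ is false.

Let $\Mm$ simulate the given algorithm, and stop if it halts. Whenever a formula $\chi_i$ is listed, $\Mm$ writes down its instructions, and then requests enough cells to contain every position $n$ that they mention and to traverse the list without further requests. It executes each instruction by walking to cell $n$ and applying a rule with the appropriate label. It then makes one request, executes the inverse instructions in reverse order, and resumes the simulation. At that one request the register differs from $1$ exactly when $\chi_i(y)$ is true. At all other requests it equals $1$.
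\end{proof}

\section{The touring machine}\label{sec:tour}

Fix a zone machine $\Mm$ and an integer $b\ge\max\{10,|\Gamma|+3\}$. Identify $\Gamma\cup\{\lend,\rend\}$ with a subset of $D$, and put $A:=D\times B$. Thus the tape has a first track over $D$ and a second track over $B$. The second track will never be rewritten.

We define a graph $\Gg$ whose vertices are the points of $X(P^\pm\times K,A)$, where $P^\pm$ consists of two copies $q^+$ and $q^-$ of each state $q\in P$. There is one edge for each application of one of the following \emph{transitions}.
\begin{enumerate}
\item[(T1)] For each rule of $\Mm$ and each sign, that rule acts on states of that sign and on the first track. The symbol $\square$ stands for $b-1$ when the sign is $+$, and for $0$ when it is $-$. The label, evaluated at the second track of the cell read, acts on the register.
\item[(T2)] For $q\in\{o,r\}$, the \emph{increment} is $q^+d\to q^-(d+1)$, where $0\le d\le b-2$. It is a single transition covering all these $d$.
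\item[(T3)] The \emph{link} is $o^-d\to o^+d$, where $d\in D$. It is also a single transition.
\end{enumerate}
Increments and the link leave the register unchanged. Each transition is an injective partial map on vertices. It has a \emph{source end} and a \emph{target end}. Each end has a state in $P^\pm$, and a side on which the cell concerned lies.

\begin{dfn}
Let $H$ be the set of ends of transitions. A \emph{flag} is a point $(h,\kappa,u,v)$ of $X(H\times K,A)$. It lies \emph{over} the vertex obtained by replacing $h$ with its state. The flag is \emph{active} if the transition of $h$ can be applied at that vertex, forwards if $h$ is a source end and backwards if $h$ is a target end.

Let $\theta$ fix the inactive flags. At an active flag, let $\theta$ apply the transition in the indicated direction and replace $h$ with the opposite end. Choose a permutation $\rho$ of $H$ whose cycles are exactly the sets of ends having a common state, and let it act on the first coordinate of flags. Define
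\[
S:=\rho\theta\qquad\text{and}\qquad S':=\rho^{-1}\theta .
\]
\end{dfn}

The map $\theta$ is a local involution, and it exchanges the two flags belonging to each edge of $\Gg$. Both $S$ and $S'$ are classical reversible Turing machines: in the state $(h,\kappa)$ they read the cell on the side of $h$.

\begin{lemma}\label{lem:tree}
Let $\Tt$ be a finite subtree of $\Gg$. Let $\theta_\Tt$ exchange the two flags of each edge of $\Tt$ and fix all other flags. Then the flags over $\Tt$ form a single cycle of $\rho\theta_\Tt$.
\end{lemma}

\begin{proof}
The permutation $\rho$ has one cycle over each vertex. Add the edges of $\Tt$ one at a time. Each multiplies the permutation by a transposition of points in two different cycles, and so joins those cycles.
\end{proof}

\begin{notation}
Let $\ell$ and $\ell'$ be the source and target ends of the link. For $u\in A^\NN$, $x\in D^\NN$ and $y\in B^\NN$, let $z(u,x,y)$ be the flag $(\ell,1,u,v)$, where $v$ has tracks $x$ and $y$. Let $Z$ be the clopen set of all these flags.
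\end{notation}

\begin{prop}\label{prop:bounded}
If $\Mm$ makes finitely many requests, then the $S$-orbits that meet $Z$ are finite and of bounded size.
\end{prop}

\begin{proof}
Let $\omega_N$ be the last request. Let $\Cc$ be the set of admissible words connected to $o$ by forward and backward applications of rules. By determinism, the forward orbit of each word in $\Cc$ meets the run. Hence the words in $\Cc$ have length at most $N+1$, and the requests in $\Cc$ have length at most $N$.

Fix $z\in Z$, and number the cells to the right of its head from $0$. Consider the vertices, of either sign and with any register, that display a word of $\Cc$ starting in cell $0$ and agree with $z$ outside cells $0,\dots,N$. Their number is bounded independently of $z$. No edge of $\Gg$ leaves this set of vertices, so the orbit of $z$ stays over it.
\end{proof}

\begin{prop}\label{prop:return}
Suppose $\Mm$ makes infinitely many requests. There are positive integers $k_j$ with $\sum_jk_jb^{-j}<\infty$ such that the following hold for all $u$ and $y$.
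\begin{enumerate}
\item If $x\ne(b-1)^\infty$ and $j=j(x)$, then $z(u,x,y)$ first returns to $Z$ after $k_j$ steps of $S$, at $z(u,\tau x,y)$. On the way it visits exactly one active flag at the source end of an increment. At that flag the digit read is $x_j$, and the register differs from $1$ exactly when $c_j(y)=1$.
\item The forward orbit of $z(u,(b-1)^\infty,y)$ never returns to $Z$, and the backward orbit of $z(u,0^\infty,y)$ never returns to $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Tt_j$ be the set of admissible words whose forward orbits reach $\omega_j$. It is a tree rooted at $\omega_j$ and containing $o$. Its words have length at most $j$, and $\omega_j$ is its only request of length $j$. In particular,
\begin{equation}\label{eqn:size}
|\Tt_j|\le|P|(j+1)^2(|\Gamma|+2)^j .
\end{equation}

Let $x$ and $j$ be as in (1). Write each word of $\Tt_j$, with sign $+$, over the beginning of $x$, keeping $u$ and $y$. Give $o^+$ the register $1$. Since $\Tt_j$ is a tree and labels act by permutations, this determines a register at every word. As $x$ begins with $(b-1)^j$, we obtain a subtree $\Tt^+_j$ of $\Gg$. In the same way, using the sign $-$ and the sequence $\tau x$, which begins with $0^j$, we obtain a subtree $\Tt^-_j$. Corresponding vertices of the two trees have equal registers. The increment therefore joins their roots. Let $\Tt$ be the resulting tree.

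We claim that the only other edges of $\Gg$ at vertices of $\Tt$ are the link at $o^+$ and the link at $o^-$. The tree $\Tt_j$ is closed under predecessors, and under successors except at its root. At the two roots the digits read are $x_j\ne b-1$ and $x_j+1\ne0$, so the forward rule of $\Mm$ does not apply. At every other request the digit read is $b-1$ for the sign $+$ and $0$ for the sign $-$, so the increment does not apply. This proves the claim.

Let $z_1$ be the flag with end $\ell'$ over $o^+$, and let $z_2$ be the flag with end $\ell$ over $o^-$. Then $z_2=z(u,\tau x,y)$, and this is the only flag of $Z$ over $\Tt$. By the claim, $S$ agrees with $\rho\theta_\Tt$ on all flags over $\Tt$ other than $z_1$ and $z_2$. Moreover,
\[
Sz(u,x,y)=\rho z_1=\rho\theta_\Tt z_1 .
\]
By Lemma~\ref{lem:tree}, the orbit therefore follows the cycle of $\rho\theta_\Tt$ until it reaches $z_2$, and it visits no flag twice. It must pass from $\Tt_j^+$ to $\Tt_j^-$, so it visits the source flag of the increment between the roots exactly once. The digit and register there are as stated.

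Label each flag over $\Tt$ by its sign, its admissible word and its end. In these labels the cycle of $\rho\theta_\Tt$ depends only on $j$, and hence so does the return time $k_j$. We have $k_j\le2|H||\Tt_j|$, so \eqref{eqn:size} and the inequality $b>|\Gamma|+2$ give $\sum_jk_jb^{-j}<\infty$. This proves (1).

If $x=(b-1)^\infty$, then $\Tt_j^+$ is defined for every $j$. The only edges leaving it are the link at $o^+$ and the forward rule at $\omega_j$. By Lemma~\ref{lem:tree}, the orbit of $z(u,x,y)$ reaches the source flag of the latter edge while staying over $\Tt_j^+$. There are no flags of $Z$ over $\Tt_j^+$, and $j$ is arbitrary, so the orbit never returns to $Z$. Finally, $\tau x\ne0^\infty$ whenever $x\ne(b-1)^\infty$. Thus $z(u,0^\infty,y)$ is not the first return of any point of $Z$, and (2) follows.
\end{proof}

\section{A criterion for time-symmetry}

We keep the notation of Section~\ref{sec:tour}, and recall that $p=b+1$.

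\begin{dfn}
Define a roof $g$ on flags as follows. At an active flag at the source end of an increment, with digit $d$, put $g:=p+ps_0(d)$ if the register is $1$ and $g:=p+ps_1(d)$ if it is not. At all other flags put $g:=p$. Let $\tilde g:=g+1_Z$.

Regard the disjoint union of the spaces of the towers
\[
T_1:=S_{\tilde g}\qquad\text{and}\qquad T_2:=S'_{g\circ\theta}
\]
as a clopen subset of $X:=X(Q,A)$, where $Q:=H\times K\times\{0,\dots,3p-1\}\times\{1,2\}$. Define $T=T(\Mm,b)$ to be $T_1$ and $T_2$ on these two spaces, and the identity on the rest of $X$.
\end{dfn}

Both roofs are determined by the end, the register and the letter read. Hence $T$ is a classical reversible Turing machine, and its table is computable from $\Mm$ and $b$.

\begin{theorem}\label{thm:criterion}
Let $\Mm$ be a zone machine and let $T=T(\Mm,b)$.
\begin{enumerate}
\item If $\Mm$ makes finitely many requests, then $T$ is strongly time-symmetric.
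\item If $\Mm$ makes infinitely many requests, then $T$ is Borel time-symmetric if and only if $\Bb(\Mm)$ is empty, and $T$ is measurably time-symmetric if and only if $\Bb(\Mm)$ is null for the uniform measure on $B^\NN$.
\end{enumerate}
\end{theorem}

We prepare for the proof with three lemmas. Let $W$ be the union of the $S$-orbits that meet $Z$. Let $W_1$ be the part of the space of $T_1$ over $W$, and let $W_2$ be the part of the space of $T_2$ over $\theta(W)$.

\begin{lemma}\label{lem:mirror}
The local bijection $\Phi(z,i):=(\theta z,g(z)-1-i)$ satisfies $\Phi S_g=T_2^{-1}\Phi$. The restriction of $T$ to $X\setminus(W_1\cup W_2)$ is reversed by an $m$-preserving Borel involution, which is local if $W$ is clopen.
\end{lemma}

\begin{proof}
The first identity is immediate when $i<g(z)-1$. Since $(S')^{-1}\theta=\theta S$, both sides send $(z,g(z)-1)$ to $(\theta Sz,g(Sz)-1)$. Over the complement of $W$ we have $T_1=S_g$. So we may exchange the remaining parts of the two towers by $\Phi$ and $\Phi^{-1}$, and use the identity outside the towers.
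\end{proof}

In the next two lemmas we assume that $\Mm$ makes infinitely many requests. We apply Section~\ref{sec:towers} with the integers $k_j$ of Proposition~\ref{prop:return}, and write $c(y):=(c_j(y))_{j\in\NN}$.

\begin{lemma}\label{lem:structure}
The set $W_1$ is a disjoint union of invariant Borel sets $Y$ and $Y'$ with the following properties.
\begin{enumerate}
\item $T|_Y$ is Borel conjugate to the family of towers $U_{c(y)}$ indexed by $(u,y)\in A^\NN\times B^\NN$. If $\mu_{u,y}$ denotes the copy of $\mu_{c(y)}$ on the fibre over $(u,y)$, then $m|_Y$ is an integral of positive multiples of the $\mu_{u,y}$ against the uniform measure.
\item $Y'$ is the disjoint union of the sets $T^iF$, $i\in\ZZ$, for a Borel set $F$.
\end{enumerate}
The same holds for $S_g$ over $W$, with the roofs $f_{c(y)}-1$ in place of $f_{c(y)}$.
\end{lemma}

\begin{proof}
Let $Y$ be the union of the orbits of the points $(z(u,x,y),0)$ with $x\in\Omega$. By Proposition~\ref{prop:return}(1), the first-return map on this set of points is $\tau$ in the coordinate $x$. With $j=j(x)$, the return time is $1+pk_j+ps_{c_j(y)}(x_j)=f_{c(y)}(x)$. The statement about $m$ holds because $T$ preserves $m$, and $m$ restricts to a product measure on this set of points.

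By Proposition~\ref{prop:return}, every other orbit in $W_1$ is infinite and contains exactly one point $(z(u,x,y),0)$ with $x\in\{0^\infty,(b-1)^\infty\}$. Let $F$ be the set of these points. The argument for $S_g$ is the same.
\end{proof}

\begin{lemma}\label{lem:noreversal}
Let $u\in A^\NN$ and $y\in\Bb(\Mm)$. Let $\phi$ be a Borel map into $X$, defined on an invariant set of full $\mu_{u,y}$-measure, such that $\phi T=T^{-1}\phi$. Then $\phi$ sends $\mu_{u,y}$-almost every point to a fixed point of $T$.
\end{lemma}

\begin{proof}
Put $J:=\{j \mid c_j(y)=1\}$ and $\lambda:=\phi_*\mu_{u,y}$. Then $(T^{-1},\lambda)$ is a factor of $(U_{c(y)},\mu_{c(y)})$, so it is $J$-recurrent by Proposition~\ref{prop:recurrent}. Proposition~\ref{prop:families}(1) gives $\lambda(Y)=0$. Since $\lambda$ is finite and invariant, Lemma~\ref{lem:structure}(2) gives $\lambda(Y')=0$.

On the part of the two towers outside $W_1$, the roofs are multiples of $p$. Let $E$ be the set of points in this part whose level is a multiple of $p$. Since $p$ does not divide $N_j$, we have $E\cap T^{N_j}E=\emptyset$ for every $j$. Thus $J$-recurrence forces $\lambda(E)=0$. The translates of $E$ cover this part, so it is null as well. Hence $\lambda$ is concentrated outside the two towers, where $T$ is the identity.
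\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose $\Mm$ makes finitely many requests. By Proposition~\ref{prop:bounded}, $W$ is a finite union of translates of $Z$, so it is clopen. That proposition and the first part of Lemma~\ref{lem:mirror} show that $T$ has finite order on $W_1\cup W_2$. Lemma~\ref{lem:periodic} reverses $T$ on this set by a local involution, and Lemma~\ref{lem:mirror} does so on its complement. This proves (1).

Now suppose $\Mm$ makes infinitely many requests. If $\Bb(\Mm)$ is empty, then Proposition~\ref{prop:families}(2) reverses $T$ on $Y$ by an $m$-preserving Borel involution. On the null set $Y'$ we use $T^iz\mapsto T^{-i}z$ for $z\in F$. The same argument reverses $S_g$ over $W$, and conjugating by $\Phi$ reverses $T$ on $W_2$. Lemma~\ref{lem:mirror} deals with the rest of $X$. So $T$ is Borel time-symmetric. If $\Bb(\Mm)$ is only null, we discard the fibres with $y\in\Bb(\Mm)$ and obtain an $m$-preserving involution that reverses $T$ almost everywhere.

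For the converses, observe that an injective map $\phi$ with $\phi T=T^{-1}\phi$ sends nonfixed points to nonfixed points, and that $Y$ contains no fixed points. Hence Lemma~\ref{lem:noreversal} rules out a Borel reversal when $\Bb(\Mm)$ is nonempty. A nonsingular reversal agrees with a Borel injection satisfying $\phi T=T^{-1}\phi$ on some invariant conull Borel set. By Lemma~\ref{lem:structure}(1), that set has full $\mu_{u,y}$-measure for almost every $(u,y)$. If $\Bb(\Mm)$ is not null, we can choose such a pair with $y\in\Bb(\Mm)$, and Lemma~\ref{lem:noreversal} again gives a contradiction.
\end{proof}

\section{Undecidability of time-symmetry}

We use three standard facts \cite{Rog}. Halting is $\Sigma^0_1$-complete, finiteness of a recursively enumerable set is $\Sigma^0_2$-complete, and well-foundedness of a recursive tree of finite sequences of natural numbers is $\Pi^1_1$-complete.

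\begin{theorem}\label{thm:main}
Let $\mathcal M$ be either the class of all classical reversible Turing machines, or any one of the groups $\RTM(Q_0,A_0)$.
\begin{enumerate}
\item From a program $e$ one can compute a machine $T_e\in\mathcal M$ that is strongly time-symmetric if $e$ halts, and is neither Borel nor measurably time-symmetric if $e$ does not halt.
\item Measurable time-symmetry in $\mathcal M$ is $\Sigma^0_2$-hard.
\item Borel time-symmetry in $\mathcal M$ is $\Pi^1_1$-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
For classical machines, we apply Lemma~\ref{lem:programming} and Theorem~\ref{thm:criterion} to suitable lists of formulas.

For (1), list a tautology at each step of $e$, and halt if $e$ halts. Then either $\Mm$ makes finitely many requests, or $\Bb(\Mm)=B^\NN$.

For (2), let $\chi_i$ be a tautology if a given enumeration produces a new element at step $i$, and a contradiction otherwise. Then $\Bb(\Mm)$ is empty if the enumerated set is finite, and is $B^\NN$ if it is infinite.

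For (3), given a recursive tree, let $\chi_i$ say that $t_1\cdots t_i=0^{n_1}1\cdots0^{n_l}1$ for some node $(n_1,\dots,n_l)$ of the tree. Then $\Bb(\Mm)$ is empty exactly when the tree has no infinite branch.

Now fix $Q_0$ and $A_0$. Take $B=A_0$, and take $b$ to be a sufficiently large power of $|A_0|$. We may then identify $A$ with the set of words of some fixed length over $A_0$. Choose a state $q_*\in Q_0$ and distinct words $w_q$ over $A_0$, for $q\in Q$, all of the same length. The map
\[
(q,u,v)\mapsto(q_*,u,w_qv),
\]
with $u$ and $v$ written out over $A_0$, is a homeomorphism of $X$ onto a clopen subset of $X(Q_0,A_0)$. It carries local maps to local maps, and it scales the uniform measure by a constant. Transport $T$ to this subset and extend it by the identity. Reversals of $T$ extend by the identity as well. Conversely, a reversal of the extension preserves the set of nonfixed points, which lies in the copy of $X$, so Lemma~\ref{lem:noreversal} applies to it as before. Thus Theorem~\ref{thm:criterion} holds for the extension, and the same three reductions work.
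\end{proof}

\begin{cor}
Let $G$ be a group containing $\RTM(Q,A)$ and consisting either of Borel bijections or of nonsingular automorphisms of $X(Q,A)$. It is undecidable whether a given $T\in\RTM(Q,A)$ is conjugate to $T^{-1}$ in $G$, and whether it is so conjugate by an involution of $G$. For $G=\RTM(Q,A)$ both problems are $\Sigma^0_1$-complete.
\end{cor}

\begin{proof}
Theorem~\ref{thm:main}(1) reduces halting to each problem. When $G=\RTM(Q,A)$, we can enumerate the possible reversals and test each one, since equality of local maps is decidable.
\end{proof}

The groups $nV$ of \cite{Br} act on $(\{0,1\}^\NN)^n$ by prefix replacements, and they are finitely generated \cite{Br,HM}. In $1V$ the conjugacy problem is decidable \cite{BM}, so the restriction on $n$ below is necessary for conjugacy to the inverse.

\begin{cor}
Let $n\ge2$. Given a word in a finite generating set of $nV$, it is undecidable whether the element it represents is conjugate to its inverse in $nV$, whether it is a product of two elements of $nV$ of order at most two, and whether it is conjugate to its inverse by a homeomorphism.
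\end{cor}

\begin{proof}
Take $T_e$ from Theorem~\ref{thm:main}(1), with one state and two letters, and consider $T_e\times\id\in nV$. A word representing it can be found by search. If $e$ halts and $\phi$ is an involution reversing $T_e$, then $T_e=\phi\cdot\phi T_e$ and $(\phi T_e)^2=\id$. So $T_e\times\id$ has all three properties.

Each of the three properties provides a homeomorphism $\psi$ reversing $T_e\times\id$. Fix a point $w$ in the last $n-2$ coordinates, and let $\phi(z)$ consist of the first two coordinates of $\psi(z,w)$. Then $\phi T_e=T_e^{-1}\phi$, and $\phi$ sends nonfixed points to nonfixed points. By Lemma~\ref{lem:noreversal}, this is impossible if $e$ does not halt.
\end{proof}

\begin{rmk}
With one state and two letters, binary expansion identifies $(X,m)$ with the unit square under Lebesgue measure. A machine then becomes an area-preserving map that is affine on each of finitely many dyadic rectangles. Theorem~\ref{thm:main}(1) shows that measure-theoretic isomorphism of such maps is undecidable, even for pairs of the form $T,T^{-1}$. The maps we construct are not ergodic.
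\end{rmk}

\begin{rmk}
The different notions of time-symmetry do not coincide. The formulas $\chi_i=t_1\wedge\dots\wedge t_i$ give a nonempty null set $\Bb(\Mm)$, and hence a machine that is measurably but not Borel time-symmetric. Reversibility by a homeomorphism is a $\Sigma^1_1$ property, so Theorem~\ref{thm:main}(3) implies that some Borel time-symmetric machine is reversed by no homeomorphism. We have not determined the exact complexity of the topological, Borel or measurable problems.
\end{rmk}

\end{document}
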